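\documentclass[preprint,12pt,3p]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\biboptions{sort&compress}

\begin{document}

\begin{frontmatter}

\title{\textbf{Bi-large neutrino mixing with exact Gatto-Sartori-Tonin relations from null flavons}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Gatto-Sartori-Tonin (GST) like relation between a $1$-$3$ neutrino rotation and $\sqrt{m_1/m_3}$ has so far been added to Bi-large mixing as a postulate. We show that such a relation and a Bi-large pattern both follow from one texture: a flavor singlet plus a rank-one term built from a null vector. The texture gives exactly $\tan^2\theta_\nu=m_1/m_3$, $m_2^2=m_1m_3$ and the normal ordering. For the charged leptons it gives $\tan^2\theta_l=m_e/m_\mu$. With $A_4$ alignments and a phase $-\pi/5$ common to the two sectors, the neutrino sector has two continuous parameters, against six in the earlier scheme. The mass squared differences fix both. We then obtain $\sin^2\theta_{12}=0.303$, $\sin^2\theta_{13}=0.0223$, $\sin^2\theta_{23}=0.566$, $\delta=201^\circ$, $m_1=1.53$ meV and the two Majorana phases. The four mixing parameters lie within $1.2\sigma$ of a December 2026 global fit that includes the JUNO data.
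\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{intro}

The masses and mixing angles of the leptons remain free parameters when neutrino masses are added to the Standard Model. A scheme that ties the angles to mass ratios can remove several of them at once. In this article we construct such a scheme, in which the charged leptons and the neutrinos share one texture.

We write the mass terms as $L^TM_lE+\frac12L^TM_\nu L$, where $L$ denotes the lepton doublets and $E$ the charged antileptons. Both matrices will be symmetric. If $U_l^TM_lU_l$ and $U_\nu^TM_\nu U_\nu$ are diagonal, the Pontecorvo-Maki-Nakagawa-Sakata (PMNS) matrix is
\begin{equation}
U=U_l^\dagger U_\nu .
\end{equation}
For positive masses, and up to charged lepton phases, it has the standard form \cite{PDG}
\begin{equation}
\label{pdg}
U=R_{23}(\theta_{23})\,W_{13}(\theta_{13};\delta)\,R_{12}(\theta_{12})\,
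\mathrm{diag}\big(e^{-i\psi_1/2},e^{-i\psi_2/2},1\big).
\end{equation}
Together with the three masses, the light neutrinos thus carry nine parameters. With the JUNO data \cite{JUNO}, the global fits \cite{Valencia,NuFit} determine $\sin^2\theta_{12}$ to about $2\%$ and favor the normal ordering. Their results are collected in Table~\ref{Table1}.

This precision puts pressure on the most economical models. The Littlest Seesaw \cite{LS,LS2} has only two parameters, but it keeps the first column of Tri-Bimaximal mixing \cite{TBM}. It therefore gives $\sin^2\theta_{12}=1-2/(3\cos^2\theta_{13})=0.318$, which is $2.6\sigma$ above the fit of Ref.~\cite{Valencia}. Its modular variants in Ref.~\cite{Shang} offer other values of $\theta_{12}$ and use three parameters.

The Bi-large (BL) schemes \cite{Boucenna,RMSV,Chen} start instead from two large angles and $\sin\theta_{13}^\nu\simeq\lambda=\sin\theta_C$, where $\theta_C$ is the Cabibbo angle. Four such patterns were confronted with the first JUNO results in Ref.~\cite{Ding}. The most successful one, called T1, describes the mixing with one free phase. These patterns say nothing about the neutrino masses or the Majorana phases.

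In the quark sector, masses and mixing are linked by the Gatto-Sartori-Tonin (GST) relation \cite{GST},
\begin{equation}
\label{gst}
\theta_C\simeq\sqrt{m_d/m_s}\,,
\end{equation}
which follows from a symmetric $2\times2$ block with a vanishing $1$-$1$ entry \cite{Weinberg,WZ,Fritzsch}. Texture zeros have also been used to relate lepton mixing to mass ratios \cite{RTW,UTZ}, and GST like relations for neutrinos were examined in Ref.~\cite{RoySingh}. Roy, Singh and Borah \cite{RSB} combined the idea with BL mixing by postulating, at the unification scale,
\begin{equation}
\label{old}
\theta_{13}^\nu=\theta_C=\sqrt{m_1/m_3}\,,\qquad
\sin\theta_{12}^\nu=\sin\theta_{23}^\nu=\psi\lambda ,
\end{equation}
together with a CKM-like $U_l$. They found the normal ordering, $\theta_{23}$ in the second octant and $276^\circ\leqslant\delta\leqslant296^\circ$. The relations (\ref{old}) are inputs, however, and six parameters stay free: $m_2$, $m_3$, $\psi$, a Dirac-type phase and two Majorana phases.

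Here we derive a GST relation and a BL pattern from a common source, and reduce the six parameters to two. Several ingredients are known separately. A unit matrix was added to rank-one seesaw terms in Ref.~\cite{AK}, and $m_2^2=m_1m_3$ was studied as an ansatz by He and Zee \cite{HeZee}. Our lowest order mixing matrix is the one found from $\Delta(96)$ by Toorop, Feruglio and Hagedorn \cite{TFH}, whose charged lepton corrections were discussed in Ref.~\cite{KLS}. To our knowledge, it has not been noticed that null flavons produce all of these together with the GST relations, and the resulting mixing matrix is new. We set up and solve the texture in the next section.

\section{Bilarge ansatz from null flavons}
\label{ansatz}

Let $L$ and $E$ be triplets of a family group contained in $SO(3)$, written in a real basis, with invariant product $u\cdot v=u^Tv$. For a right-handed real orthonormal frame $(x,y,n)$ we define
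\begin{equation}
u=\frac{x+iy}{\sqrt2},\qquad \bar u=\frac{x-iy}{\sqrt2},\qquad
u\cdot u=\bar u\cdot\bar u=0,\qquad u\cdot\bar u=1 .
\end{equation}
A nonzero complex vector $\Phi$ is called null if $\Phi\cdot\Phi=0$. Its real and imaginary parts are then orthogonal and of equal length, so $\Phi$ is a multiple of $\bar u$ for some frame. Thus every null vector determines an oriented real axis $n$. Our ansatz, imposed at a high scale, is
\begin{eqnarray}
M_\nu&=&a_\nu\,\mathbf 1+b_\nu\,\bar u_\nu\bar u_\nu^T,\label{Mnu}\\
M_l&=&a_l\,\mathbf 1+b_l\,\bar u_l\bar u_l^T+d_l\,n_ln_l^T,\label{Ml}
\end{eqnarray}
where each sector has its own frame and all coefficients are nonzero. The last term supplies the $\tau$ mass.

We first diagonalize the common form $M=a\mathbf 1+b\,\bar u\bar u^T+d\,nn^T$. The matrix $B=(\bar u,u,n)$ is unitary, and
\begin{equation}
\label{block}
B^TMB=\left(\begin{array}{ccc}0&a&0\\ a&b&0\\ 0&0&a+d\end{array}\right).
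\end{equation}
This is the GST block. Its zero is the null condition $\bar u\cdot\bar u=0$, and its off-diagonal entries come from the singlet. We remove an overall phase so that $b>0$, write $a=|a|e^{i\phi}$, and introduce the orthonormal vectors
\begin{equation}
\label{w}
w_-=\cos\theta\;\bar u-e^{i\phi}\sin\theta\;u,\qquad
w_+=e^{-i\phi}\sin\theta\;\bar u+\cos\theta\;u .
\end{equation}
From Eq.~(\ref{block}), $w_-^TMw_+=e^{i\phi}(|a|\cos2\theta-\frac b2\sin2\theta)$. This vanishes for $\tan2\theta=2|a|/b$, with $0<\theta<\pi/4$. Eliminating $b$ from the diagonal entries, we get
\begin{equation}
\label{eig}
w_-^TMw_-=-e^{2i\phi}|a|\tan\theta,\qquad
w_+^TMw_+=|a|\cot\theta,\qquad n^TMn=a+d .
\end{equation}
The ratio of the first two masses is exactly $\tan^2\theta$. For the down quarks this would be Eq.~(\ref{gst}). For the charged leptons we identify $(w_-,w_+,n_l)$ with $(e,\mu,\tau)$, so that
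\begin{equation}
\label{gstl}
\tan^2\theta_l=\frac{m_e}{m_\mu}.
\end{equation}

For the neutrinos $d=0$, and the state $n_\nu$ lies between the other two. The complex masses of $(w_-,n_\nu,w_+)$ are
\begin{equation}
\label{mt}
\tilde m_1=-e^{2i\phi_\nu}|a_\nu|\tan\theta_\nu,\qquad
\tilde m_2=e^{i\phi_\nu}|a_\nu|,\qquad
\tilde m_3=|a_\nu|\cot\theta_\nu .
\end{equation}
With $m_i=|\tilde m_i|$ we obtain, without approximation,
\begin{equation}
\label{gstnu}
\tan^2\theta_\nu=\frac{m_1}{m_3},\qquad m_2^2=m_1m_3,\qquad
\sin^2\theta_\nu=\frac{\Delta m_{21}^2}{\Delta m_{31}^2}\equiv r .
\end{equation}
Since $\Delta m^2_{21}/\Delta m^2_{32}=\tan^2\theta_\nu<1$, the smaller splitting always separates the two lightest states. The ordering is therefore normal, and $m_1\neq0$. The two splittings fix the whole spectrum:
\begin{equation}
\label{masses}
m_2^2=\Delta m_{21}^2\,\frac{1-r}{1-2r},\qquad
m_1=m_2\tan\theta_\nu,\qquad m_3=m_2\cot\theta_\nu .
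\end{equation}

The large mixing comes from the angle $\gamma\in(0,\pi)$ between $n_l$ and $n_\nu$. A rotation of a frame about its axis only rephases $b$. We use this freedom to take $y_l=y_\nu$ along $n_l\times n_\nu$, which fixes the meaning of $\phi_l$ and $\phi_\nu$. Then
\begin{equation}
\label{frames}
n_\nu=\cos\gamma\;n_l+\sin\gamma\;x_l,\qquad
x_\nu=\cos\gamma\;x_l-\sin\gamma\;n_l .
\end{equation}
Taking scalar products, we find the overlap of the two bases,
\begin{equation}
\label{U0}
U_0=(\bar u_l,u_l,n_l)^\dagger(\bar u_\nu,n_\nu,u_\nu)=
\left(\begin{array}{ccc}p&h&-q\\ -q&h&p\\ -h&\cos\gamma&-h\end{array}\right),
\end{equation}
where $p=\cos^2\frac\gamma2$, $q=\sin^2\frac\gamma2$ and $h=\sin\gamma/\sqrt2$. Up to signs and the order of its rows, this is the spin-one rotation matrix. For every $\gamma$ it has $|(U_0)_{e2}|=|(U_0)_{\tau3}|$, so its angles obey
\begin{equation}
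\label{bl}
\sin\theta_{12}^0=\cos\theta_{23}^0,\qquad \sin\theta_{13}^0=\sin^2\frac\gamma2 .
\end{equation}
The first relation is the BL equality of Eq.~(\ref{old}) with the $\mu$ and $\tau$ rows interchanged.

The PMNS matrix is $U_0$ dressed by the two GST rotations of Eq.~(\ref{w}). With $s_f=\sin\theta_f$ and $c_f=\cos\theta_f$ for $f=l,\nu$,
\begin{equation}
\label{U}
U=\left(\begin{array}{ccc}c_l&-s_le^{-i\phi_l}&0\\ s_le^{i\phi_l}&c_l&0\\0&0&1\end{array}\right)U_0
\left(\begin{array}{ccc}c_\nu&0&s_\nu e^{-i\phi_\nu}\\0&1&0\\-s_\nu e^{i\phi_\nu}&0&c_\nu\end{array}\right).
\end{equation}
In this phase convention the Majorana phases sit partly in the $\tilde m_i$. The first and third rows are
\begin{eqnarray}
U_{e1}&=&c_l\,(pc_\nu+qs_\nu e^{i\phi_\nu})+s_le^{-i\phi_l}(qc_\nu+ps_\nu e^{i\phi_\nu}),\nonumber\\
U_{e2}&=&h\,(c_l-s_le^{-i\phi_l}),\label{erow}\\
U_{e3}&=&c_l\,(ps_\nu e^{-i\phi_\nu}-qc_\nu)-s_le^{-i\phi_l}(pc_\nu-qs_\nu e^{-i\phi_\nu}),\nonumber\\
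U_{\tau1}&=&-h\,(c_\nu-s_\nu e^{i\phi_\nu}),\quad U_{\tau2}=\cos\gamma,\quad
U_{\tau3}=-h\,(c_\nu+s_\nu e^{-i\phi_\nu}).\label{trow}
\end{eqnarray}

One consequence holds for all values of $\gamma$, $\phi_l$ and $\phi_\nu$. Eq.~(\ref{trow}) gives $|U_{\tau3}|\leqslant h(c_\nu+s_\nu)$ and $|U_{\tau1}|\geqslant h(c_\nu-s_\nu)$. With $\tan\theta_\nu=m_2/m_3$, this implies
\begin{equation}
(m_3-m_2)\,|U_{\tau3}|\leqslant(m_3+m_2)\,|U_{\tau1}| .
\end{equation}
In the parametrization (\ref{pdg}), $|U_{\tau3}|=c_{23}c_{13}$ and $|U_{\tau1}|\leqslant s_{12}s_{23}+c_{12}c_{23}s_{13}$, where $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. Dividing by $c_{23}$, we find
\begin{equation}
\label{octant}
\tan\theta_{23}\geqslant\frac{1}{s_{12}}\left(c_{13}\,\frac{m_3-m_2}{m_3+m_2}-c_{12}s_{13}\right).
\end{equation}

We now fix the remaining freedom. Take the family group to be $A_4$, in a supersymmetric theory with CP symmetry, so that the couplings below are real. We introduce four triplet flavons $\Phi_l,\Phi_\nu,\chi_l,\chi_\nu$ and a singlet $\xi$, with the superpotential
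\begin{eqnarray}
W_Y&=&H_d\left[\frac{y_1}{\Lambda}\,\xi\,L\cdot E+\frac{y_2}{\Lambda^2}(L\cdot\Phi_l)(E\cdot\Phi_l)+\frac{y_3}{\Lambda^2}(L\cdot\chi_l)(E\cdot\chi_l)\right]\nonumber\\
&&+\,H_uH_u\left[\frac{k_1}{\Lambda^2}\,\xi\,L\cdot L+\frac{k_2}{\Lambda^3}(L\cdot\Phi_\nu)^2\right].\label{WY}
\end{eqnarray}
The contractions of $\Phi_f$ and $\chi_l$ are those generated by messengers that are $A_4$ singlets. The vacuum is aligned by driving fields $\mathcal D_a$ in the usual way \cite{AF}. The superpotential $W_d=\sum_a\mathcal D_aF_a$ has supersymmetric vacua at $\mathcal D_a=0$ and $F_a=0$, and we choose the latter conditions to be
\begin{eqnarray}
&\chi_{l1}^2=\chi_{l2}^2=\chi_{l3}^2,\qquad \chi_l\cdot\chi_l=\mu_1^2,&\label{F1}\\
&\chi_{\nu1}\chi_{\nu2}=\chi_{\nu2}\chi_{\nu3}=\chi_{\nu3}\chi_{\nu1}=0,\qquad \chi_\nu\cdot\chi_\nu=\mu_2^2,&\label{F2}\\
&\Phi_f\cdot\Phi_f=0,\qquad \Phi_f\cdot\chi_f=0\qquad(f=l,\nu),&\label{F3}\\
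&\Phi_l\cdot\chi_\nu=\mu_3^2,\qquad\Phi_\nu\cdot\chi_l=\mu_4^2,\qquad \xi^5=-\mu_5^5,&\label{F4}
\end{eqnarray}
with $\mu_i>0$. The first condition in Eq.~(\ref{F1}) needs driving fields in $\mathbf 1'\oplus\mathbf 1''$, and the first in Eq.~(\ref{F2}) needs a triplet. All the other driving fields are singlets. Fixing a phase by a condition on $\xi^n$ is the mechanism of Ref.~\cite{AKLS}, and fifth roots of unity were used for neutrinos in Ref.~\cite{King5}.

These equations have finitely many solutions. By Eqs.~(\ref{F1}) and (\ref{F2}), $\chi_l$ is a real vector along one of the directions $(1,\pm1,\pm1)$, and $\chi_\nu$ is a real vector along a coordinate axis. By Eq.~(\ref{F3}), $\Phi_f=v_f\bar u_f$ with $n_f$ parallel or antiparallel to $\chi_f$. Hence $W_Y$ gives the textures (\ref{Mnu}) and (\ref{Ml}), with $\cos\gamma=\pm1/\sqrt3$. The products $\bar u_l\cdot n_\nu=h$ and $\bar u_\nu\cdot n_l=-h$ are real, so Eq.~(\ref{F4}) makes $v_l$ and $v_\nu$ real. It follows that
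\begin{equation}
\frac{a_l}{b_l}=\frac{y_1}{y_2}\frac{\Lambda\xi}{v_l^2},\qquad
\frac{a_\nu}{b_\nu}=\frac{k_1}{k_2}\frac{\Lambda\xi}{v_\nu^2}.
\end{equation}
We take $y_1/y_2$ and $k_1/k_2$ positive. Both sectors then inherit the phase of $\xi$, which is $\pm\pi/5$, $\pm3\pi/5$ or $\pi$. Among these degenerate vacua we select
\begin{equation}
\label{vac}
\cos\gamma=\frac1{\sqrt3},\qquad \phi_l=\phi_\nu\equiv\phi=-\frac\pi5 .
\end{equation}
A representative is $n_l=(1,1,1)/\sqrt3$, $u_l=(1,\omega,\omega^2)/\sqrt3$ with $\omega=e^{2\pi i/3}$, $n_\nu=(1,0,0)$ and $u_\nu=e^{3\pi i/4}(0,1,i)/\sqrt2$. For this $\gamma$ we have $p=(3+\sqrt3)/6$, $q=(3-\sqrt3)/6$ and $h=1/\sqrt3$, and $U_0$ is the pattern of Ref.~\cite{TFH}. Its small angle, $\sin\theta_{13}^0=0.211$, is close to $\lambda=0.225$.

The superpotential $W_Y+W_d$ is not the most general one allowed by $A_4$ and CP. By the non-renormalization theorem, the omitted terms are not generated in perturbation theory. We have not constructed a shaping symmetry that forbids them, and we assume canonical kinetic terms.

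With a common phase, the observables take a compact form. Put $\theta_\pm=\theta_\nu\pm\theta_l$ and
\begin{equation}
\label{z}
z_1=\sin\theta_-,\qquad z_2=\cos\theta_+\cos\phi,\qquad z_3=\cos\theta_-\sin\phi .
\end{equation}
Eqs.~(\ref{erow}) and (\ref{trow}) then give
\begin{equation}
\label{prod}
U_{e3}=e^{-i\phi}(pz_1-qz_2-iqz_3),\qquad
U_{e2}U_{\tau3}=-h^2e^{-i\phi}(z_1+z_2+iz_3).
\end{equation}
The mixing angles follow from the moduli of $U_{e3}$, $U_{e2}$ and $U_{\tau3}$:
\begin{eqnarray}
\sin^2\theta_{13}&=&(pz_1-qz_2)^2+q^2z_3^2,\label{t13}\\
\sin^2\theta_{12}&=&\frac{1-\sin2\theta_l\cos\phi}{3\cos^2\theta_{13}},\label{t12}\\
\sin^2\theta_{23}&=&1-\frac{1+\sin2\theta_\nu\cos\phi}{3\cos^2\theta_{13}}.\label{t23}
\end{eqnarray}
The Jarlskog invariant is $J=-\mathrm{Im}(U_{e2}U_{\tau3}U_{e3}^*U_{\tau2}^*)$. By Eq.~(\ref{prod}) and $p+q=1$, it equals $h^2\cos\gamma\,z_1z_3$. This and the relation $|U_{\tau2}|^2=1/3$ determine the Dirac phase:
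\begin{eqnarray}
J&=&s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\sin\delta=\frac{\sin2\theta_-\sin\phi}{6\sqrt3},\label{J}\\
\cos\delta&=&\frac{\frac13-c_{12}^2s_{23}^2-s_{12}^2c_{23}^2s_{13}^2}{2s_{12}c_{12}s_{23}c_{23}s_{13}}.\label{cosd}
\end{eqnarray}
In the charged lepton mass basis, the $ee$ entry of the neutrino mass matrix is $\sum_i\tilde m_iU_{ei}^{*2}$. Comparing its three terms with those obtained from Eq.~(\ref{pdg}), we get
\begin{equation}
\label{maj}
\psi_i=2\delta+\arg\frac{\tilde m_iU_{ei}^{*2}}{\tilde m_3U_{e3}^{*2}}\quad(i=1,2),\qquad
m_{\beta\beta}=\Big|\sum_i\tilde m_iU_{ei}^{*2}\Big| .
\end{equation}
The three charged lepton masses fix $|a_l|$, $|b_l|$ and $|a_l+d_l|$. Only $|a_\nu|$ and $|b_\nu|$ are left to describe the nine neutrino parameters.

These relations hold at the high scale, so we must also control the running. We work in the minimal supersymmetric Standard Model and neglect $y_e$, $y_\mu$ and threshold corrections. In the charged lepton mass basis, the flavor dependent part of the one-loop equation is \cite{Casas,AKLR}
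\begin{equation}
\frac{dM_\nu}{d\epsilon}=-(\Pi M_\nu+M_\nu\Pi),\qquad
\epsilon(\mu)=\frac1{16\pi^2}\int_\mu^{M_{GUT}}y_\tau^2\,d\ln\mu',
\end{equation}
where $\Pi=\mathrm{diag}(0,0,1)$. Rephase $U$ so that the masses are positive. Write $dU/d\epsilon=UX$ with $X$ anti-Hermitian, and set $H_{ij}=U_{\tau i}^*U_{\tau j}$. Differentiating $U^TM_\nu U$ gives $X_{ii}=0$, $d\ln m_i/d\epsilon=-2H_{ii}$ and, for $i\neq j$,
\begin{equation}
\mathrm{Re}X_{ij}=\frac{m_i+m_j}{m_i-m_j}\,\mathrm{Re}H_{ij},\qquad
\mathrm{Im}X_{ij}=\frac{m_i-m_j}{m_i+m_j}\,\mathrm{Im}H_{ij}.
\end{equation}
Let $\kappa$ bound $(m_i+m_j)/|m_i-m_j|$ along the flow. The derivative of the $j$th column of $U$ has norm at most $\kappa|U_{\tau j}|(1-|U_{\tau j}|^2)^{1/2}\leqslant\kappa/2$. Therefore
\begin{equation}
\label{rg}
|\Delta U_{\alpha j}|\leqslant\frac{\kappa\,\epsilon}{2},\qquad
\Big|\Delta\ln\frac{m_i}{m_j}\Big|\leqslant2\epsilon .
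\end{equation}

\section{Numerical Analysis}
\label{num}

All our numbers are direct evaluations of the formulas above. We use the running mass ratio $m_e/m_\mu=0.004737$ \cite{XZZ}, together with $\Delta m_{21}^2=7.42\times10^{-5}$ eV$^2$ and $r=0.0296\pm0.0003$ \cite{Valencia}. The fit of Ref.~\cite{NuFit} gives the same $r$ to this accuracy. Eqs.~(\ref{gstl}) and (\ref{gstnu}) yield
\begin{eqnarray}
&s_l=0.06866,\quad s_\nu=0.17205,\quad \sin2\theta_l=0.13700,\quad\sin2\theta_\nu=0.33896,&\nonumber\\
&\sin\theta_-=0.10400,\quad\cos\theta_-=0.99458,\quad\cos\theta_+=0.97095 .&\nonumber
\end{eqnarray}

We first leave the common phase free, in order to see what does not depend on the value $\pi/5$. Eq.~(\ref{t13}) becomes
\begin{equation}
\sin^2\theta_{13}=0.05090-0.03366\cos\phi-0.00207\cos^2\phi ,
\end{equation}
which is monotonic in $\cos\phi$ on $[-1,1]$. The measured reactor angle \cite{Valencia} thus selects a unique value, $|\phi|=35.5^\circ\pm1.5^\circ$. With nothing left to adjust, Eqs.~(\ref{t12})--(\ref{cosd}) give
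\begin{equation}
\label{three}
\sin^2\theta_{12}=0.3028\pm0.0009,\qquad \sin^2\theta_{23}=0.565\pm0.002,\qquad
|\delta-180^\circ|\simeq20^\circ .
\end{equation}
The solar angle agrees with the measured $0.3033^{+0.0057}_{-0.0056}$, and the fitted phase agrees with $\pi/5=36^\circ$.

We now take $\phi=-\pi/5$, so that $z_2=0.78552$ and $z_3=-0.58460$. The first row of $U$ is
\begin{equation}
(U_{e1},U_{e2},U_{e3})=(0.8253-0.0129\,i,\;\,0.5439-0.0233\,i,\;-0.1406+0.0506\,i).
\end{equation}
We also find $J=-0.0117$ and $\cos\delta=-0.936$. The complete set of results is
\begin{eqnarray}
&\theta_{12}=33.41^\circ,\quad\theta_{13}=8.59^\circ,\quad\theta_{23}=48.77^\circ,&\nonumber\\
&\delta=200.6^\circ,\quad\psi_1=111^\circ,\quad\psi_2=330^\circ,&\nonumber\\
&m_1=1.53\ \mathrm{meV},\quad m_2=8.75\ \mathrm{meV},\quad m_3=50.1\ \mathrm{meV},&\label{results}\\
&\sum m_i=60.4\ \mathrm{meV},\quad m_{\beta\beta}=2.75\ \mathrm{meV}.&\nonumber
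\end{eqnarray}
The CP conjugate vacuum, $\phi=+\pi/5$, reverses the signs of the three phases and gives $\delta=159.4^\circ$. The model does not choose between the two.

Table~\ref{Table1} compares these values with the data. In the fit of Ref.~\cite{Valencia}, the deviations of $\theta_{12}$, $\theta_{13}$, $\theta_{23}$ and $\delta$ are $0.0\sigma$, $0.4\sigma$, $1.2\sigma$ and $0.3\sigma$. In the NuFit 7.0 analysis \cite{NuFit} quoted in the table, $\theta_{12}$, $\theta_{13}$ and $\delta$ agree within $0.2\sigma$. That analysis has its best fit in the first octant. Our $\sin^2\theta_{23}$ lies just above its $1\sigma$ interval and inside its $3\sigma$ range, $0.441$--$0.581$. When the tabulated atmospheric data are included, the $1\sigma$ interval shrinks to $0.465$--$0.505$, and our value remains inside the $3\sigma$ range, $0.442$--$0.579$.

The octant tests the texture itself, and not only the vacuum (\ref{vac}). At the best fit values of $\theta_{12}$, $\theta_{13}$ and $r$ \cite{Valencia}, the bound (\ref{octant}) reads
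\begin{equation}
\sin^2\theta_{23}\geqslant0.518 .
\end{equation}
Even if $\theta_{12}$, $\theta_{13}$ and both splittings are moved together to the least favorable ends of their $3\sigma$ ranges, it relaxes only to $0.495$. A confirmed value near $0.48$ would exclude Eq.~(\ref{U}) for every $\gamma$, $\phi_l$ and $\phi_\nu$.

For the running we take $\tan\beta\leqslant5$, superpartners above $1$ TeV and $M_{GUT}\leqslant5\times10^{16}$ GeV. In this range $y_\tau$ decreases with the scale and $y_\tau^2<2.8\times10^{-3}$, so $\epsilon<6\times10^{-4}$. The spectrum (\ref{results}) has $(m_3+m_2)/(m_3-m_2)=(m_2+m_1)/(m_2-m_1)=1.42$, and we may set $\kappa=1.5$. By Eq.~(\ref{rg}), no entry of $U$ moves by more than $4.5\times10^{-4}$. The shifts in $\sin^2\theta_{13}$, $\sin^2\theta_{12}$ and $\sin^2\theta_{23}$ are then below $1.4\times10^{-4}$, $6\times10^{-4}$ and $7\times10^{-4}$. The shift in $r$ is below $0.3\%$. All are well under the present errors. For $\tan\beta=60$, as in Ref.~\cite{RSB}, the running would have to be included.

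Table~\ref{Table2} compares the scheme with its predecessors. It has four parameters fewer than the scheme of Ref.~\cite{RSB} or the pattern T1, and unlike them it fixes the Majorana phases. It has as few parameters as the Littlest Seesaw, without the tension in $\theta_{12}$. A precise measurement of $\delta$ would separate it from all three.

We add two remarks on the meaning of these results. First, the numerical identifications with the Cabibbo angle in Eq.~(\ref{old}) are not retained. Our GST angle $\theta_\nu=9.9^\circ$ is the $1$-$3$ rotation in the neutrino frame, and $m_1/m_3=0.0305$ rather than $\lambda^2=0.051$. What the sectors share is the texture and the form of the GST relation. Second, the alignments, the common phase and the vacuum are discrete choices that were made with the data in view. The agreement in $\theta_{12}$ and $\theta_{13}$ is therefore a postdiction. The tests of the scheme are the unsettled quantities $\theta_{23}$ and $\delta$, and sharper measurements of $\theta_{12}$.

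\section{Summary}

We have shown that a flavor singlet and a null flavon produce an exact GST relation, in the form $\tan^2\theta_l=m_e/m_\mu$ for the charged leptons and $\tan^2\theta_\nu=m_1/m_3$ for the neutrinos. The same texture enforces the normal ordering with $m_2^2=m_1m_3$. The angle between the axes of the two sectors generates a Bi-large mixing matrix, and for every value of this angle the present best fit inputs require the second octant of $\theta_{23}$. In the $A_4$ vacuum with a common phase $-\pi/5$, the two mass splittings and $m_e/m_\mu$ determine all nine neutrino parameters in closed form. The scheme gives $\sin^2\theta_{12}=0.303$, $\sin^2\theta_{13}=0.0223$, $\sin^2\theta_{23}=0.566$ and $\delta=201^\circ$, and these values are stable under running for small $\tan\beta$. A complete shaping symmetry and an embedding of the quarks remain to be constructed.

\newpage

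\begin{table}
\caption{Results of the two-parameter scheme and the global fits for normal ordering ($1\sigma$ errors). The NuFit column is the variant labeled ATM-IC23. The errors in the second column come from $r$ alone.}
\label{Table1}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccc}
\hline
 & This work & Ref.~\cite{Valencia} & NuFit 7.0 \cite{NuFit}\\
\hline
$\sin^2\theta_{12}$ & $0.3032\pm0.0001$ & $0.3033^{+0.0057}_{-0.0056}$ & $0.3039^{+0.0054}_{-0.0055}$\\
$\sin^2\theta_{13}$ & $0.02231\pm0.00014$ & $0.02212^{+0.00054}_{-0.00055}$ & $0.02240^{+0.00052}_{-0.00057}$\\
$\sin^2\theta_{23}$ & $0.5656\pm0.0004$ & $0.546^{+0.017}_{-0.024}$ & $0.480^{+0.076}_{-0.015}$\\
$\delta$ (degrees) & $200.6\pm0.3$ & $194^{+22}_{-20}$ & $207^{+24}_{-38}$\\
$\Delta m^2_{21}$ ($10^{-5}$ eV$^2$) & input & $7.42\pm0.07$ & $7.451^{+0.071}_{-0.069}$\\
$\Delta m^2_{31}$ ($10^{-3}$ eV$^2$) & input & $2.506^{+0.016}_{-0.014}$ & $2.514\pm0.015$\\
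\hline
\end{tabular}
\end{table}

\begin{table}
\caption{Comparison with earlier schemes. $N$ is the number of free continuous parameters that describe the nine light neutrino parameters. For T1 it counts one phase, three masses and two Majorana phases. The angles in the first row are the published benchmark values, which could be refitted. Of two CP conjugate solutions we list the one with $\delta>180^\circ$.}
\label{Table2}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccccc}
\hline
Scheme & $N$ & $\sin^2\theta_{12}$ & $\sin^2\theta_{23}$ & $\delta$ & $m_1$\\
\hline
BL with Eq.~(\ref{old}) \cite{RSB} & 6 & $0.317$ & $0.562$ & $276^\circ$--$296^\circ$ & $\lambda^2m_3$ (assumed)\\
BL pattern T1 \cite{Chen,Ding} & 6 & $0.30$--$0.31$ & $\simeq0.57$ & $\simeq234^\circ$ & free\\
Littlest Seesaw \cite{LS,LS2} & 2 & $0.318$ & $\simeq0.5$ & $\simeq270^\circ$ & $0$\\
This work & 2 & $0.303$ & $0.566$ & $201^\circ$ & $1.53$ meV\\
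\hline
\end{tabular}
\end{table}

\end{document}
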